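# Unbounded Interface Proliferation in a Reaction-Diffusion System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lateral inhibition in the bistable FitzHugh-Nagumo model can make the effective tension of a chemical front negative. Linear stability analysis does not decide whether a compact domain then grows forever or comes to rest in a localized state. For the nonlocal contour dynamics of Goldstein, Muraki and Petrich, we prove that every domain of negative energy grows without bound, provided its phase is not the less stable one. The domain may have any shape and may undergo reconnections. For symmetric wells, the transverse instability of a straight front therefore marks the exact onset of unbounded proliferation. When the domain consists of the less stable phase, we obtain an asymptotically sharp lower bound on the area at which growth can stop. Corresponding results are proved for the reaction-diffusion equations themselves, with thin fronts and a finite inhibitor response time. The proofs rest on a virial inequality that bounds the energy of all localized states from below.

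## I. INTRODUCTION

In the iodide-ferrocyanide-sulfite reaction, a local disturbance of a stable uniform state can develop into a labyrinth that fills the reactor [1]. Goldstein, Muraki and Petrich (GMP) [2], extending Ref. [3], explained this by reducing the FitzHugh-Nagumo model to a contour dynamics. Its energy combines a line tension $\gamma$, a bias $\Delta F$ between the two phases, and a screened repulsion of strength $\rho$. They showed that a straight front has effective tension $\gamma-\rho/4$, and argued from linear stability and simulation that a negative tension makes the interface proliferate. They also noted that the energy need not be bounded below in the plane, so the gradient structure leaves the long-time behavior open.

The step from instability to proliferation is not automatic. The model has no comparison principle, and it has localized stationary states. A fingering domain might settle into one of these, or break into finitely many that drift apart.

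Later work has not, to our knowledge, closed this gap. Instabilities of simple shapes have been studied in detail [4]. Sharp-interface limits have been justified on finite time intervals [5]. Stationary disks have been classified [6], and the elastica has been derived as a near-critical limit of a closely related energy [7]. Most recently, Reggiani [8] proved that for $\Delta F=0$ and $\rho>4\gamma$ stripes are the ground states in a commensurate periodic box. None of these results determines the fate of a seed in the plane.

The closest dynamical results concern local gradient equations. For a scalar bistable equation with symmetric decreasing data, Muratov and Zhong [9] showed that negative energy implies propagation. Risler [10] studied the sign of the asymptotic energy in gradient systems. Here we establish an energy criterion for the activator-inhibitor system, with no symmetry assumption. There are three steps:

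- the energy of a localized state is at least $-\Delta F$ times its area;
- a domain that violates this bound dissipates energy at a definite rate;
- the bound holds, up to a small error, for diffuse fronts.

Section II defines the model and states the results. The virial inequality is proved in Sec. III and applied to the contour dynamics in Sec. IV. Section V treats localized states of the partial differential equations (PDEs), and Sec. VI their evolution, including the case of a finite inhibitor time. Section VII lists what remains open. An appendix continues the contour dynamics through reconnections.

## II. THE MODEL

### A. Definition

We work in the whole plane with the equations of Ref. [2],

$$u_t=D\nabla^2u-F'(u)-\rho(v-u),\qquad \epsilon v_t=\nabla^2v-v+u, \tag{2.1}$$

where $F'=u(u-r)(u-1)$. We write

$$F=F_0+\Delta F\,J,\qquad F_0=\tfrac14u^2(1-u)^2,\qquad J=3u^2-2u^3,\qquad \Delta F=\tfrac16\left(r-\tfrac12\right).$$

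The background $u=0$ is called white and the state $u=1$ black. Black is favored when $\Delta F<0$.

Let ${\cal G}=K_0(|{\bf x}|)/2\pi$ be the Green's function of $1-\nabla^2$, and let $\|\cdot\|$ be the $L^2$ norm. For $\epsilon=0$ we have $v={\cal G}*u$, and (2.1) is the gradient flow of

$${\cal E}[u]=\int\left\{\tfrac12D|\nabla u|^2+F(u)-\tfrac12\rho\,u(u-{\cal G}*u)\right\}d{\bf x}. \tag{2.2}$$

For general $\epsilon$ we use

$${\cal H}={\cal E}[u]+\tfrac12\rho\int\left(|\nabla w|^2+w^2\right)d{\bf x},\qquad w=v-{\cal G}*u. \tag{2.3}$$

### B. The contour dynamics

Let ${\cal B}$ be a bounded black domain with indicator $\chi$, area $A$ and perimeter $L$, and put $v={\cal G}*\chi$. With the mobility absorbed into the unit of time, the outward normal velocity found by GMP is

$$V=-\gamma\kappa-\Delta F-\rho\left(v-\tfrac12\right),\qquad \gamma=\sqrt{D/72}. \tag{2.4}$$

This is the gradient flow of

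$${\cal E}({\cal B})=\gamma L+\Delta F\,A-\rho N,\qquad N=\frac12\int_{\cal B}\int_{{\cal B}^c}{\cal G}({\bf x}-{\bf x}')\,d{\bf x}'d{\bf x}. \tag{2.5}$$

When discussing (2.4), we allow any $\gamma,\rho>0$ and any $\Delta F$. Set $\Lambda=|\Delta F|+\rho/2$. Since $0\le v\le1$, changing ${\cal B}$ on a set of area $a$ changes $\Delta F A-\rho N$ by at most $\Lambda a$. In particular,

$$|{\cal E}-\gamma L|\le\Lambda A. \tag{2.6}$$

A *seed* is a bounded open set with $C^2$ boundary. It may have several components and holes. We denote its energy by ${\cal E}_0$.

Contours can collide or vanish, so classical solutions need not last. The standard continuation is the *flat flow* [11], a limit of implicit time steps. The Appendix shows that it exists for all time from every seed. It carries a nonincreasing limiting energy $e(t)$, with $e(0)={\cal E}_0$, and a limiting length $\ell(t)\ge L(t)$. These are related by

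$$e=\gamma\ell+\Delta F\,A-\rho N. \tag{2.7}$$

For a classical solution we set $e={\cal E}$ and $\ell=L$. In either case $e_\infty=\lim_{t\to\infty}e(t)$, possibly $-\infty$.

### C. Results

**Theorem 1.** *The following statements hold for every flat flow, and every global classical solution of (2.4), that starts from a seed. The constants $C$ depend only on $\gamma,\rho,\Delta F$.*

*(a) Suppose $e_\infty<0$, as is the case if ${\cal E}_0<0$. If $\Delta F\le0$, then $A(t)\to\infty$ and $L(t)\to\infty$. If $\Delta F>0$, then*

$$\liminf_{t\to\infty}A(t)\ge|e_\infty|/\Delta F .$$

*(b) Suppose ${\cal E}_0<0$. If $\Delta F=0$, then*

$$\int_0^\infty L(t)^{-3}\,dt\le C/|{\cal E}_0| .$$

*If $\Delta F<0$, the total time during which $A(t)\le a$ is at most $Ca^2$.*

*(c) Let $\Delta F<0$. Either $e(t)\ge0$ for all time and $A,L$ remain bounded, or $e\to-\infty$ and $A\to\infty$.*

*(d) Let $\Delta F=0$. If $\rho<4\gamma$, the perimeter remains bounded for every seed. If $\rho>4\gamma$, every seed, once sufficiently magnified, has ${\cal E}_0<0$ and therefore grows without bound.*

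The threshold in (d) is $\rho/\sqrt D=\sqrt2/3$, the linear instability threshold found by GMP. For $\Delta F<-\rho/2$, large seeds already grow by comparison with disks. The main content of the theorem lies in the range where the inhibitor can reverse a front.

**Theorem 2.** *For every $M>0$ there are $D_0,C_*>0$ with the following property. Suppose*

$$0<D\le D_0,\qquad 0<\rho\le M\sqrt D,\qquad |\Delta F|\le M\sqrt D,\qquad 0\le\epsilon\rho<1,$$

*and put $\delta=\Delta F+C_*D^{2/3}$.*

*(a) Every stationary solution of (2.1) in $H^1(\mathbb R^2)$ satisfies ${\cal E}[u]\ge-\delta\|u\|^2$.*

*(b) Take initial data in $H^2(\mathbb R^2)$ with ${\cal H}(0)<0$. The solution is global, and ${\cal H}$ decreases to a limit ${\cal H}_\infty\ge-\infty$. If $\delta\le0$, the area of $\{u>1/2\}$ tends to infinity. If $\delta>0$, then $\liminf_{t\to\infty}\|u\|^2\ge|{\cal H}_\infty|/\delta$.*

In the rescaled parameter $\tilde r=(r-\frac12)/\sqrt D$ of GMP, the condition $\delta\le0$ reads $\tilde r\le-6C_*D^{1/6}$. It fills the half-plane $\tilde r<0$ as $D\to0$.

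## III. A VIRIAL INEQUALITY

### A. Behavior of the nonlocal energy under dilation

Area and perimeter scale as $\lambda^2$ and $\lambda$ under a dilation. The nonlocal term has no exact scaling, but it grows at least as fast as the perimeter.

**Lemma 1.** *For every set ${\cal B}$ of finite area, $N(\lambda{\cal B})/\lambda$ is nondecreasing in $\lambda$. Consequently $v={\cal G}*\chi$ satisfies*

$$\int\left[(\chi-v)^2-|\nabla v|^2\right]d{\bf x}\ge0. \tag{3.1}$$

The proof uses only the triangle inequality and the convexity of $K_0$. Esedoḡlu and Otto [12] used the triangle inequality to compare nonlocal perimeters at scales in integer ratio. A scaling inequality for energies of this type is also used in Ref. [13], to prove existence of minimizers at fixed mass.

*Proof.* Let $\omega(y)$ be the average over unit vectors $\hat{\bf e}$ of

$$\int|\chi({\bf x}+y\hat{\bf e})-\chi({\bf x})|\,d{\bf x}.$$

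This function is bounded and continuous, and

$$N=\frac14\int_0^\infty yK_0(y)\,\omega(y)\,dy. \tag{3.2}$$

Define

$$Y(s)=\int_0^sy(s-y)\,\omega(y)\,dy,\qquad\text{so that}\qquad Y''=s\,\omega(s).$$

The triangle inequality gives $\omega(s)\le\omega(y)+\omega(s-y)$. Multiply by $y(s-y)$ and integrate over $0<y<s$. The result is $s^3\omega(s)/6\le2Y(s)$, that is,

$$\left(s^4Y'-4s^3Y\right)'=s^2\left(s^2Y''-12Y\right)\le0 .$$

Integration from $0$ gives $sY'\le4Y$. Hence $Y(s)/s^4$ is nonincreasing.

Next, $K_0(y)=\int_y^\infty(s-y)K_0''(s)\,ds$ with $K_0''>0$. Dilation replaces $\omega(y)$ by $\lambda^2\omega(y/\lambda)$. Therefore

$$\frac{N(\lambda{\cal B})}{\lambda}=\frac14\int_0^\infty s^4K_0''(s)\,\frac{Y(s/\lambda)}{(s/\lambda)^4}\,ds, \tag{3.3}$$

and the integrand is nondecreasing in $\lambda$.

With the unitary Fourier transform,

$$N(\lambda{\cal B})=\frac12\int\frac{\lambda^2k^2}{\lambda^2+k^2}|\hat\chi|^2\,d{\bf k}.$$

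Writing $N'$ for the derivative at $\lambda=1$, we find

$$2(N'-N)=\int\frac{k^2(k^2-1)}{(1+k^2)^2}|\hat\chi|^2\,d{\bf k}=\int\left[(\chi-v)^2-|\nabla v|^2\right]d{\bf x}. \tag{3.4}$$

Monotonicity says that $N'\ge N$, which is (3.1). ∎

### B. Energy of localized states

By Lemma 1,

$$\frac{d}{d\lambda}{\cal E}(\lambda{\cal B})\Big|_{\lambda=1}=\gamma L+2\Delta F\,A-\rho N'\le{\cal E}+\Delta F\,A. \tag{3.5}$$

The left side vanishes for a stationary domain, as in the scaling arguments of Derrick and Pohozaev [14]. Thus every bounded stationary domain, stable or not, satisfies

$${\cal E}\ge-\Delta F\,A. \tag{3.6}$$

We also need the behavior of $N$ on large scales. A set of finite perimeter obeys $\omega(y)\le2Ly/\pi$. For a seed, the ratio of the two sides tends to one as $y\to0$. Since $\int_0^\infty y^2K_0\,dy=\pi/2$, Eq. (3.2) gives

$$N\le L/4,\qquad \lim_{\lambda\to\infty}N(\lambda{\cal B})/\lambda=L/4. \tag{3.7}$$

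## IV. GROWTH OF CONTOURS

### A. A lower bound on the dissipation

Inequality (3.5) says that a domain violating (3.6) feels a net outward force. A uniform dilation is a poor way to measure this force, because the components may be very far apart. We instead dilate each cluster of components and move the clusters apart only moderately. Write $[x]_-=\max(-x,0)$.

**Lemma 2.** *For every bounded domain with $C^2$ boundary, the velocity (2.4) satisfies*

$$\oint V^2ds\ge\frac{[{\cal E}+\Delta F\,A]_-^2}{(1+2\Lambda/\gamma)^2L^3}. \tag{4.1}$$

*Proof.* By (2.6) and the isoperimetric inequality,

$$[{\cal E}+\Delta FA]_-\le2\Lambda A\le\Lambda L^2/2\pi .$$

So (4.1) holds if $\oint V^2ds>\Lambda^2L$. Assume the opposite, which implies $\oint|V|\,ds\le\Lambda L$. If the boundary consists of $m$ closed curves, then

$$2\pi m\le\oint|\kappa|\,ds\le2\Lambda L/\gamma .$$

Let $S_i$, $i=1,2$, be the set of points on the $x_i$ axis at distance less than $3$ from the projection of $\overline{\cal B}$. Its length satisfies $|S_i|\le L/2+6m$. Define a vector field by

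$$X_i({\bf x})=\left|S_i\cap(-\infty,x_i)\right|-\tfrac12|S_i| .$$

Then $|{\bf X}|\le(1+2\Lambda/\gamma)L$.

The set $S_1\times S_2$ is a finite union of open rectangles, and on each of them ${\bf X}={\bf x}+$const. Let ${\cal B}_j$ be the part of ${\cal B}$ in the $j$th rectangle. Then

$${\cal E}({\cal B})=\sum_j{\cal E}({\cal B}_j)+I,\qquad I=\frac\rho2\sum_{i\ne j}\int_{{\cal B}_i}\int_{{\cal B}_j}{\cal G}\ge0 .$$

The map ${\bf x}\mapsto{\bf x}+\tau{\bf X}$ dilates each ${\cal B}_j$ by $1+\tau$ and translates it. Thus (3.5) applies to every term of the sum.

It remains to examine $I$. Two points ${\bf x},{\bf x}'$ in different clusters differ by at least $6$ in some coordinate. Take the coordinate in which they differ most. The first and last three units of the interval between them lie in $S_i$, so $|X_i({\bf x})-X_i({\bf x}')|\ge6$. Both components of ${\bf X}$ are nondecreasing. With $y=|{\bf x}-{\bf x}'|$, it follows that

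$$\left[{\bf X}({\bf x})-{\bf X}({\bf x}')\right]\cdot({\bf x}-{\bf x}')\ge6y/\sqrt2>4y .$$

Since $K_1\ge K_0$, we have ${\cal G}'\le-{\cal G}$. Therefore, at $\tau=0$,

$$\frac{dI}{d\tau}=\frac\rho2\sum_{i\ne j}\int_{{\cal B}_i}\int_{{\cal B}_j}\left\{4{\cal G}(y)+{\cal G}'(y)\frac{[{\bf X}({\bf x})-{\bf X}({\bf x}')]\cdot({\bf x}-{\bf x}')}{y}\right\}\le0 .$$

Adding the contributions gives

$$-\oint V\,{\bf X}\cdot\hat{\bf n}\,ds=\frac{d{\cal E}}{d\tau}\le{\cal E}-I+\Delta FA\le{\cal E}+\Delta FA .$$

The Cauchy-Schwarz inequality and the bound on $|{\bf X}|$ now give (4.1). ∎

### B. Long-time behavior

A classical solution obeys $d{\cal E}/dt=-\oint V^2ds$ and $dA/dt=\oint V\,ds$. By Lemma 2 and Cauchy-Schwarz, for $t_1<t_2$,

$$e(t_1)-e(t_2)\ge c\int_{t_1}^{t_2}\frac{[e+\Delta F\,A]_-^2}{\ell^3}\,dt, \tag{4.2}$$

$$|A(t_2)-A(t_1)|^2\le16\pi\,[e(t_1)-e(t_2)]\int_{t_1}^{t_2}\ell\,dt. \tag{4.3}$$

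The Appendix proves the same inequalities for flat flows, with $c>0$ depending only on the parameters. In both cases $A$ is continuous, and (2.6) becomes

$$|e-\gamma\ell|\le\Lambda A. \tag{4.4}$$

We now deduce Theorem 1.

*Part (a).* Suppose that $A(t_n)\to A_*<\infty$ along some sequence $t_n\to\infty$. By (4.4), $e(t_n)\ge-\Lambda A(t_n)$, so $e_\infty$ is finite. Hence $e(t_n)-e(t_n+1)\to0$.

At late times $e<0$, so $\gamma\ell\le\Lambda A$. Inequality (4.3) then shows that $A\to A_*$ uniformly on $[t_n,t_n+1]$. In particular, $\ell$ is bounded on these intervals. Passing to the limit in (4.2) gives

$$e_\infty+\Delta F\,A_*\ge0 .$$

This is impossible if $\Delta F\le0$, so in that case $A\to\infty$ and $L\ge\sqrt{4\pi A}\to\infty$. If $\Delta F>0$, it is the stated bound.

*Part (b).* For $\Delta F=0$, (4.2) gives $-e'\ge ce^2/\ell^3$ almost everywhere. Since $1/|e|$ is nonincreasing,

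$$c\int_0^\infty\ell^{-3}dt\le1/|{\cal E}_0| .$$

By (2.7) and (3.7), $\gamma\ell\le\rho N\le\rho L/4$. This proves the first claim.

For $\Delta F<0$ we have $[e+\Delta FA]_-\ge|\Delta F|A$ and $\gamma\ell\le\Lambda A$. The right side of (4.2) is therefore at least $c'\int dt/A$. If $A(T)\le a$, the energy lost up to time $T$ is at most $\Lambda a$. So the time spent with $A\le a$ before $T$ is at most $\Lambda a^2/c'$.

*Part (c).* Suppose $A$ is unbounded. For each large $a=2^j$, let $t_2$ be the first time at which $A=2a$, and let $t_1$ be the last earlier time at which $A=a$. These intervals do not overlap. On each of them,

$$[e+\Delta FA]_-\ge|\Delta F|a/2,\qquad \ell\le Ca .$$

Write $\Delta e=e(t_1)-e(t_2)$. Then (4.2) gives $t_2-t_1\le Ca\,\Delta e$, and (4.3) gives

$$a^2\le Ca\,(t_2-t_1)\,\Delta e\le Ca^2(\Delta e)^2 .$$

Each doubling of the area thus releases at least a fixed amount of energy, and $e\to-\infty$.

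Consequently $A$ is bounded if $e$ stays nonnegative, and then so is $L$, by (4.4). If $e$ ever becomes negative, part (a) gives $A\to\infty$, and the argument just given shows that $e\to-\infty$.

*Part (d).* For $\rho<4\gamma$, (3.7) gives $(\gamma-\rho/4)L(t)\le e(t)\le{\cal E}_0$. For $\rho>4\gamma$, it gives ${\cal E}(\lambda{\cal B})/\lambda\to(\gamma-\rho/4)L<0$. ∎

### C. Disks and stripes

Disks show how far Theorem 1 can be extended. Let $\bar\gamma=\gamma-\rho/4<0$. The energy of a large disk is [2]

$${\cal E}(R)=2\pi\bar\gamma R+\pi\Delta F R^2+O(1/R).$$

For small $\Delta F>0$ it has a minimum at $R\sim|\bar\gamma|/\Delta F$. This disk is stationary and has ${\cal E}\sim-\Delta F A$. Negative energy therefore does not imply unbounded growth for any small positive bias, and the constant in part (a) is asymptotically sharp.

For $\Delta F=0$, a large disk expands as $R\sim(2|\bar\gamma|t)^{1/2}$. The exponent $3$ in part (b) therefore cannot be lowered to $2$.

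Bound (3.6) is nevertheless a strong restriction when $\Delta F>0$. An equilibrium stripe has width $b=\ln(\rho/2\Delta F)$ and energy per unit length

$$2\gamma+\Delta F\,b-\tfrac12\rho(1-{\rm e}^{-b}).$$

For the labyrinth parameters of GMP ($D=0.01$, $\rho=0.15$, $r=0.52$), this is about $-3.6\,\Delta F$ per unit black area. No bounded domain with an energy density near that value can be stationary.

## V. LOCALIZED STATES WITH DIFFUSE FRONTS

We now prove Theorem 2(a). Put $\beta=\sqrt D$, so that $\rho,|\Delta F|\le M\beta$. In this section constants depend only on $M$, and $\beta$ is small enough that $|r-\frac12|\le\frac14$.

Let $u\in H^1$ be stationary, with $v={\cal G}*u$. By elliptic regularity, $u$ lies in every $H^j$, so it tends to zero at infinity together with its derivatives. Write

$$g=\tfrac12D|\nabla u|^2,\qquad Q=\|u\|^2,\qquad f=\Delta F\,J'(u)+\rho(v-u).$$

The activator equation is then

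$$D\nabla^2u=F_0'(u)+f. \tag{5.1}$$

*Amplitude.* Let $b=\sup|u-\frac12|$, so that $|v-\frac12|\le b$. If $b>\frac12$, the supremum is attained, and at that point

$$\left(b^2-\tfrac14\right)b/2\le|F'(u)|\le2\rho b .$$

Hence $-4\rho\le u\le1+4\rho$. Since ${\cal G}$ and $\nabla{\cal G}$ are integrable, $|v|+|\nabla v|\le C$.

### A. The stress tensor

Define

$${\cal L}=g+F(u)-\tfrac12\rho\left[|\nabla v|^2+(u-v)^2\right],$$

$${\bf T}={\cal L}\,{\bf I}-D\nabla u\otimes\nabla u+\rho\nabla v\otimes\nabla v .$$

The stationary equations give $\int{\cal L}={\cal E}$ and $\nabla\cdot{\bf T}=0$. Also ${\bf T}\in L^1\cap L^2$.

The Fourier transform of ${\bf T}$ is continuous and symmetric, and it annihilates ${\bf k}$. It therefore vanishes at ${\bf k}=0$, and elsewhere it is a multiple of ${\bf k}^\perp\otimes{\bf k}^\perp$. With Parseval's identity we obtain

$$\int{\rm tr}\,{\bf T}=0,\qquad\int\det{\bf T}=0. \tag{5.2}$$

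The second identity is the usual null-Lagrangian property of a planar divergence-free stress (compare [15]).

Since ${\rm tr}\,{\bf T}=2F-\rho(u-v)^2$, the first identity gives $\int F_0\le C\beta Q$. It also gives two expressions for the energy:

$${\cal E}=\int\left(g-\tfrac12\rho|\nabla v|^2\right), \tag{5.3}$$

$${\cal E}=\int(g-F_0)-\Delta F\int J+\frac\rho2\int\left[(u-v)^2-|\nabla v|^2\right]. \tag{5.4}$$

There is nothing to prove if ${\cal E}\ge M\beta Q$. By (5.3), we may therefore assume

$$\int(g+F_0)\le C\beta Q. \tag{5.5}$$

Let $\chi$ be the indicator of $\{u>\frac12\}$. Pointwise, $(u-\chi)^2\le16F_0$ and $|J-u^2|=4|u|\sqrt{F_0}$. Hence

$$\|u-\chi\|^2\le C\beta Q,\qquad\left|\int J-Q\right|\le C\beta^{1/2}Q. \tag{5.6}$$

The last integral in (5.4) is the quadratic form (3.4) evaluated at $u$. Its symbol is bounded by one, and it is nonnegative at $\chi$ by Lemma 1. So it is at least $-C\beta^{1/2}Q$, and

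$${\cal E}\ge-\int(F_0-g)_+-\left(\Delta F+C\beta^{3/2}\right)Q. \tag{5.7}$$

It remains to show that $F_0$ does not greatly exceed $g$ on average. A maximum principle gives the opposite inequality pointwise, and the determinant identity will reverse it.

### B. A pointwise bound

We claim that

$$g\le F_0+C\beta. \tag{5.8}$$

This is a perturbed form of Modica's estimate [16]. In this subsection derivatives refer to ${\bf x}/\beta$, so that $g=\frac12|\nabla u|^2$ and $\nabla^2u=F_0'+f$.

Put $\sigma=u-\frac12$ and $p=u(1-u)$. Then $|\sigma|\le1$, $F_0=p^2/4$ and $F_0'=-\sigma p$. Choose $C_0\ge1$ such that

$$p\ge-C_0\beta,\qquad|f|\le C_0\beta,\qquad|\nabla f|\le C_0\beta(|\nabla u|+\beta).$$

Let $K=200C_0$, and define

$$\Phi(u)=F_0+K\beta(2-\sigma^2),\qquad P=g-\Phi(u).$$

The function $P$ is negative near infinity. Suppose that it has a positive maximum. At that point $|\nabla u|^2>2\Phi>0$. The condition $\nabla P=0$ makes $\Phi'$ an eigenvalue of the Hessian of $u$, so the squared norm of the Hessian is at least $\Phi'^2$. Thus

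$$\nabla^2P\ge\Phi'\left(\Phi'-\nabla^2u\right)+2K\beta|\nabla u|^2+\nabla u\cdot\nabla f .$$

Now $\Phi'=-\sigma(p+2K\beta)$ and $\Phi'-\nabla^2u=-2K\beta\sigma-f$. For small $\beta$ we have $0\le p+2K\beta\le1$. Also

$$\nabla u\cdot\nabla f\ge-2C_0\beta|\nabla u|^2-C_0\beta^3 .$$

Combining these facts,

$$\nabla^2P\ge\beta(p+2K\beta)\left(2K\sigma^2-C_0\right)+2K\beta\Phi-C_0\beta^3 .$$

If $|\sigma|\ge\frac14$, the first term is nonnegative and the second is at least $2K^2\beta^2$. If $|\sigma|<\frac14$, the first term is at least $-C_0\beta$. In that case $\Phi\ge9/1024$, so the second exceeds $3C_0\beta$.

Either way $\nabla^2P>0$, which is impossible at a maximum. Hence $P\le0$, proving (5.8).

### C. Equipartition

Return to the original coordinates and write ${\bf T}={\bf T}_0+{\bf R}$, where

$${\bf T}_0=(F_0+g){\bf I}-D\nabla u\otimes\nabla u .$$

The eigenvalues of ${\bf T}_0$ are $F_0\pm g$. The remainder satisfies $|{\bf R}|\le C\beta$ and $\int|{\bf R}|\le C\beta Q$. Equations (5.2) and (5.5) give

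$$\int(F_0^2-g^2)\le C\int\left[(F_0+g)|{\bf R}|+|{\bf R}|^2\right]\le C\beta^2Q .$$

By (5.8) and (5.5), the negative part of $F_0^2-g^2$ has integral at most $C\beta^2Q$. Therefore

$$\int(F_0-g)_+(F_0+g)\le C\beta^2Q. \tag{5.9}$$

Fix $0<\eta\le\frac14$. Where $\eta<u<1-\eta$, we have $F_0\ge\eta^2/8$. This region contributes at most $C\beta^2Q/\eta^2$ to $\int(F_0-g)_+$.

For the remaining region, let $\psi(u)=u$ for $u\le\eta$ and $\psi(u)=u-1$ for $u\ge1-\eta$, with linear interpolation between. Then

$$\psi'\ge-4\eta,\qquad\psi F_0'\ge\tfrac3{16}\psi^2 ,$$

and $F_0\le\psi^2$ outside $\eta<u<1-\eta$. Multiplying (5.1) by $\psi(u)$ and integrating gives

$$\tfrac3{16}\|\psi\|^2\le8\eta\int g+\|f\|\,\|\psi\| .$$

Since $\|f\|^2\le C\beta^2Q$, we obtain $\|\psi\|^2\le C(\eta\beta+\beta^2)Q$.

The choice $\eta=\beta^{1/3}$ now yields

$$\int(F_0-g)_+\le C\beta^{4/3}Q .$$

Inserting this in (5.7), and recalling that $\beta^{4/3}=D^{2/3}$, proves Theorem 2(a). ∎

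## VI. GROWTH WITH A FINITE INHIBITOR TIME

We prove Theorem 2(b). Constants may now depend on all the parameters and on the initial data.

*Global existence.* The reaction terms point into the square $|u-\frac12|,|v-\frac12|\le b$ whenever $b\ge\frac12+4\rho$. Such squares are invariant [17], also in the slaved case $\epsilon=0$. The solution is therefore global and uniformly bounded.

*Dissipation.* A Lyapunov functional of the type (2.3) is known for FitzHugh-Nagumo systems [18]. We verify the form needed here. With $z=(1-\nabla^2)w$, the equations read

$$u_t=-\frac{\delta{\cal E}}{\delta u}-\rho w,\qquad\epsilon v_t=-z .$$

Since $\|w\|\le\|z\|$,

$$\frac{d{\cal H}}{dt}=-\|u_t\|^2-2\rho\int wu_t-\frac\rho\epsilon\|z\|^2\le-\left(1-\sqrt{\epsilon\rho}\right)\left(\|u_t\|^2+\frac\rho\epsilon\|z\|^2\right). \tag{6.1}$$

For $\epsilon=0$, the terms containing $w$ and $z$ are absent.

*Late times.* Suppose that $\|u(t_n)\|^2\to Q_*<\infty$ for some $t_n\to\infty$. Because ${\cal H}\ge-C\|u\|^2$, the limit ${\cal H}_\infty$ is finite, and so is the total dissipation.

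Choose $s_n\in[t_n,t_n+1]$ at which $\|u_t\|+\|z\|\to0$, and set $u_n=u(s_n)$. We have $\|u_n-u(t_n)\|^2\le\int_{t_n}^{t_n+1}\|u_t\|^2dt\to0$. Therefore

$$\|u_n\|^2\to Q_*,\qquad{\cal E}[u_n]\to{\cal H}_\infty,\qquad\|{\cal A}u_n+q(u_n)\|\to0. \tag{6.2}$$

Here $q(u)=u^3-(1+r)u^2$. The operator ${\cal A}$ has symbol $Dk^2+r-\rho k^2/(1+k^2)$ and is invertible from $H^2$ to $L^2$. In particular, $u_n$ is bounded in $H^2$.

*Separation into localized states.* We use the concentration-compactness argument [19]. A nonzero stationary solution $U\in H^2$ satisfies

$$\|U\|_{H^2}\le C\|q(U)\|\le C\|U\|_\infty\|U\|\le C\|U\|_{H^2}\|U\| ,$$

so $\|U\|\ge c>0$.

Suppose that we have found nonzero stationary solutions $U_1,\dots,U_m$ and mutually diverging sequences ${\bf x}_n^j$, such that $u_n(\cdot+{\bf x}_n^j)\to U_j$ weakly in $H^2$ and locally uniformly. Initially $m=0$. Put

$$\zeta_n=u_n-\sum_jU_j(\cdot-{\bf x}_n^j).$$

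Then $\|\zeta_n\|^2\to Q_*-\sum_j\|U_j\|^2$.

If $\|\zeta_n\|_\infty$ does not tend to zero, choose along a subsequence points at which $|\zeta_n|$ stays away from zero. These points diverge from all the ${\bf x}_n^j$. By (6.2), translation to them produces another nonzero stationary solution. This can happen at most $Q_*/c^2$ times, so we may assume that $\|\zeta_n\|_\infty\to0$.

For bounded arguments, $|q(a+\zeta)-q(a)|\le C(|a|+|\zeta|)|\zeta|$. Products of diverging translates tend to zero in $L^2$. Hence

$$\Big\|q(u_n)-\sum_jq\big(U_j(\cdot-{\bf x}_n^j)\big)\Big\|\to0 .$$

It follows that $\|{\cal A}\zeta_n\|\to0$, so $\zeta_n\to0$ in $H^2$. Both the energy and the squared norm then split into sums, and Theorem 2(a) gives

$${\cal H}_\infty=\sum_j{\cal E}[U_j]\ge-\delta\sum_j\|U_j\|^2=-\delta\,Q_* .$$

For $\delta>0$ this is the stated bound. For $\delta\le0$ it contradicts ${\cal H}_\infty<0$, so $Q=\|u(t)\|^2\to\infty$.

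*Area.* Since ${\cal E}[u(t)]<0$ and $|J-u^2|=4|u|\sqrt{F_0}$,

$$\int F_0\le C\beta\left[Q+\Big(Q\int F_0\Big)^{1/2}\right],$$

where $C$ depends only on $M$. Thus $\int F_0\le C\beta Q$. For small $D$ this gives $\|u-\chi\|^2\le Q/4$, so the area of $\{u>\frac12\}$ is at least $Q/4$. ∎

Data of negative energy are easy to construct. Give a seed the usual hyperbolic-tangent front profile and take $v={\cal G}*u$. As $D\to0$ with $\rho/\sqrt D$ and $\Delta F/\sqrt D$ convergent, the difference between ${\cal H}$ and the contour energy (2.5) is $o(\sqrt D)$. For fixed $\rho/\sqrt D>\sqrt2/3$, a seed of size independent of $D$ therefore grows forever, even when the bias is as weak as $\Delta F=-C_*D^{2/3}$.

## VII. CONCLUSIONS

Negative energy is sufficient for unbounded proliferation in the contour dynamics whenever $\Delta F\le0$. For $\Delta F<0$, a domain grows without bound exactly when its energy eventually becomes negative. For symmetric wells, the linear threshold of GMP separates bounded evolution from unbounded growth. The sufficient condition carries over to the PDEs, outside a window of bias that vanishes in the rescaled parameters.

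Three questions remain open. First, for $\Delta F>0$, which includes the labyrinth simulations of Ref. [2], we prove only a lower bound on the final area. Stationary disks show that unbounded growth there would require a stability or genericity argument. Second, Theorem 2 does not give unbounded growth in the window $-C_*D^{2/3}<\Delta F\le0$. Third, the theorems control size rather than shape. They apply to expanding disks as well as labyrinths, and do not establish the faster growth expected of a branching pattern.

## APPENDIX: CONTINUATION THROUGH RECONNECTIONS

We follow the method of Ref. [11] and include the estimates needed for the nonlocal term.

*The time step.* Fix $h\le\min(1,\gamma/\Lambda^2)$, and let ${\cal B}_0$ be the seed. Given ${\cal B}_n$, let $d_n$ be the distance to its boundary. Choose ${\cal B}_{n+1}$ to minimize

$${\cal E}({\cal B})+\frac1h\int_{{\cal B}\triangle{\cal B}_n}d_n\,d{\bf x}$$

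among sets of finite area and perimeter. The empty set remains empty. Comparison with ${\cal B}_n$ gives

$${\cal D}_n\equiv\frac1h\int_{{\cal B}_{n+1}\triangle{\cal B}_n}d_n\,d{\bf x}\le{\cal E}_n-{\cal E}_{n+1}. \tag{A1}$$

Intersect any competitor with the $\Lambda h$-neighborhood of the convex hull of ${\cal B}_n$. This does not increase its perimeter, and on the removed part $d_n/h>\Lambda$. A minimizer therefore exists by compactness and lies in that neighborhood. By (2.6), the diameters, areas, lengths and energies are bounded on bounded time intervals, uniformly in $h$.

The minimizer locally minimizes perimeter up to an error bounded by a constant times the area changed. In the plane, such sets have $C^1$ boundaries [20]. The Euler-Lagrange equation says that (2.4), evaluated on ${\cal B}_{n+1}$, equals $V_{n+1}=\pm d_n/h$. The curvature is thus continuous, and the boundary is a finite union of closed $C^2$ curves.

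*Density estimates.* Take ${\bf x}\in\partial{\cal B}_{n+1}$ with $d_n({\bf x})=2b>0$. Suppose that ${\bf x}$ lies outside ${\cal B}_n$; the other case follows by exchanging colors. For $s<b$, let $a(s)$ and $p(s)$ be the area of ${\cal B}_{n+1}$ and the length of its boundary inside the disk of radius $s$ about ${\bf x}$. Removing this disk gives, for almost every $s$,

$$\gamma p+(b/h-\Lambda)a\le\gamma a'. \tag{A2}$$

The isoperimetric inequality gives $2\sqrt{\pi a}\le p+a'$. Since $a\le\pi s^2$, it also gives $a\le s(p+a')/2$.

If $b\ge\Lambda h$, then (A2) implies $p\le a'$. Otherwise $s<\Lambda h\le\gamma/\Lambda$, so $\Lambda a\le\gamma(p+a')/2$ and $p\le3a'$. In both cases $2\sqrt{\pi a}\le4a'$ and $a'\le2\pi s$. Hence

$$p(s)\le6\pi s,\qquad a(s)\ge\pi s^2/16. \tag{A3}$$

Returning to (A2), we find $b/h\le\Lambda+32\gamma/b$. Therefore $|V_{n+1}|\le Ch^{-1/2}$.

*Dissipation.* By Vitali's lemma, the part of $\partial{\cal B}_{n+1}$ where $d_n>0$ is covered by such disks, of radii $b_i$, whose concentric fifths are disjoint. On each disk $b_i\le d_n\le3b_i$. By (A3),

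$$\oint_{\partial{\cal B}_{n+1}}d_n^2\,ds\le C\sum_ib_i^3\le Ch\,{\cal D}_n .$$

Together with (A1) and Lemma 2, this gives

$${\cal E}_n-{\cal E}_{n+1}\ge c\,h\,\frac{[{\cal E}_{n+1}+\Delta F\,A_{n+1}]_-^2}{L_{n+1}^3}. \tag{A4}$$

The fraction is taken to be zero for the empty set.

*Displacement.* The number of boundary curves satisfies $m_n\le\oint|\kappa|\,ds/2\pi\le CL_nh^{-1/2}$. Cutting the curves into arcs of length at most $l$ shows that $\{d_n\le l\}$ has area at most $4\pi l(L_n+m_nl)$. Take $l=\theta h$ with $\theta>0$ fixed, and use (A1) on the rest of the symmetric difference. As $h\to0$,

$$|{\cal B}_{n+1}\triangle{\cal B}_n|\le[4\pi\theta+o(1)]\,hL_n+({\cal E}_n-{\cal E}_{n+1})/\theta. \tag{A5}$$

*The limit.* On bounded time intervals, the indicators of ${\cal B}_{\lfloor t/h\rfloor}$ lie in a compact subset of $L^1$. By (A5), their total variation in time is uniformly bounded. Helly's selection theorem gives a sequence $h\to0$ along which the sets and their energies converge for every $t$. The limits ${\cal B}(t)$ and $e(t)$ define a flat flow.

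Since $A$ and $N$ are continuous under $L^1$ convergence, the lengths converge to the function $\ell(t)$ in (2.7). Lower semicontinuity gives $\ell\ge L$. Summing (A4) and applying Fatou's lemma yields (4.2). Summing (A5), passing to the limit and optimizing over $\theta$ yields (4.3). ∎
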